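\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{question}[prop]{Question}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
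\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Equivariant versal deformations of prestable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every characteristic and with no hypothesis on the
automorphism group, which pointed prestable curves $C$ have an
$\Aut(C)$-equivariant miniversal deformation over a variety, and which have
one over an affine variety. We also prove that for $(g,n)\neq(1,0)$ every
$k$-point of the stack $\fM_{g,n}$ of prestable curves has a representable,
stabilizer preserving \'etale neighborhood $[U/\GL_N]$ with $U$ quasi-affine.
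\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Local questions about an algebraic stack become questions of equivariant
geometry once the stack is known to be \'etale locally a quotient. The most
informative presentations are those in which the group is the stabilizer of
the point under consideration. Let $k$ be an algebraically closed field, let
$\fM_{g,n}$ be the stack of $n$-pointed prestable curves of genus $g$ over $k$,
and let $C$ be such a curve. An \emph{equivariant miniversal deformation} of $C$
consists of a variety $W$ with an action of $\Aut(C)$, a fixed point
$w\in W(k)$, and an \'etale morphism
\[ f\colon [W/\Aut(C)]\to\fM_{g,n} \]
which sends $w$ to $C$ and induces the identity on stabilizers at $w$. Up to
shrinking $W$, this is a miniversal family $\cC\to W$ together with an
extension to $\cC\to W$ of the action of $\Aut(C)$ on $C=\cC_w$.

\begin{question}\label{question}
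Which prestable curves have an equivariant miniversal deformation? When can
$W$ be taken to be affine?
\end{question}

Alper and Kresch \cite[Thm.~2]{ak} proved that such a deformation exists, with
$W$ affine and $f$ representable, if $\Aut(C)$ is linearly reductive. (One has
to leave out the type $(g,n)=(1,0)$, where non-affine stabilizers occur.)
Alper, Hall and Rydh \cite{ahr,ahr2} extended this to points with linearly
reductive stabilizer on general algebraic stacks with affine stabilizers. The
formal version goes back to Rim \cite{rim}. For other groups there are
counterexamples; see \cite[Ex.~1.4]{ahr} and \cite{doan}.

These theorems leave out two kinds of curves. The first are semistable curves
whose group of components $\pi_0(\Aut(C))$ has order divisible by the
characteristic. The local structure statement for reductive stabilizers
formulated in \cite[Conj.~6.15]{ahl} concerns presentations
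$[\Spec(A)/\GL_N]$, so it does not decide Question \ref{question} for them. The
second are curves with a \emph{leaf}, that is, a rational component with exactly
one special point. Their automorphism groups are not reductive, even in
characteristic zero. We answer Question \ref{question} for all curves.

\begin{thm}\label{thm:main}
Let $C$ be an $n$-pointed prestable curve of genus $g$ with $\ell$ leaves.
\begin{itemize}
\item[(i)] The curve $C$ has an equivariant miniversal deformation if and only
if one of the following holds:
\begin{itemize}
\item[(a)] $g=0$, and either $n\ge1$ or $C$ is smooth;
\item[(b)] $g\ge1$, $(g,n)\ne(1,0)$, and $C$ is semistable and satisfies the
norm condition of \S\ref{subsec:norm}.
\end{itemize}
\item[(ii)] In these cases $W$ can be taken to be affine if and only if
$\ell=0$ or $\ell=n=1$. Then $f$ can in addition be taken to be representable.
\item[(iii)] The norm condition always holds if $\operatorname{char}k\ne2$. If
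$\operatorname{char}k=2$, it fails for a certain semistable curve of genus $16$.
\end{itemize}
\end{thm}

Thus for $g\ge2$ and $\operatorname{char}k\neq2$, an equivariant miniversal
deformation exists exactly when $C$ is semistable. In characteristic $2$ the
criterion is cohomological. It asks that certain classes, attached to the
universal deformation of the stabilization of $C$, be norms from subgroups of
index two. We do not have a combinatorial form of it.

By Theorem \ref{thm:main}, a presentation valid at all points has to use a
group other than the stabilizer. Once this is allowed, no hypothesis on the
curve is needed.

\begin{thm}\label{thm:charts}
Let $(g,n)\ne(1,0)$ and let $C$ be any $n$-pointed prestable curve of genus
$g$. There exist a quasi-affine scheme $U$ with an action of some $\GL_N$, a
point $u\in U(k)$, and an \'etale representable morphism
\[ [U/\GL_N]\to\fM_{g,n} \]
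which sends $u$ to $C$ and induces an isomorphism of stabilizers at $u$. One can
take $U$ to be affine if and only if $C$ has no leaves.
\end{thm}

In particular, for $(g,n)\neq(1,0)$ every quasi-compact open substack of
$\fM_{g,n}$ is of global type in the sense of Rydh \cite[Def.~2.1]{rydh-approx}.
Rydh notes this for unpointed curves of genus $0$. For semistable curves,
Theorem \ref{thm:charts} is essentially contained in the proof of
\cite[Thm.~2]{ak}, so its new content concerns curves with leaves. The type
$(1,0)$ must be excluded, because its generic stabilizer is not affine. Zariski
neighborhoods do not suffice, by \cite[\S5]{kresch} and \cite[\S2.2]{ak}. The
theorem is also not a general property of smooth stacks with affine
stabilizers (Example \ref{ex:cusp}).

Sections \ref{sec:curves} and \ref{sec:quotient} contain preliminaries. In
Section \ref{sec:chains} we construct a neighborhood of a curve obtained by
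inserting chains of rational curves. This neighborhood is modeled on the one in
\cite{ak}. In place of log structures we use the blow-ups familiar from
expanded degenerations \cite{li,acfw}, which lets us work equivariantly for
groups that need not be finite. Section \ref{sec:semistable} treats semistable
curves, and Section \ref{sec:leaves} treats curves with leaves. In Section
\ref{sec:attach} we show how a quotient presentation changes when leaves are
attached. The two theorems are proved in Section \ref{sec:proof}.

\subsection*{Conventions}
A variety is an integral separated scheme of finite type over $k$. \'Etale
morphisms of stacks are not assumed to be representable. The total space of a
family of curves is an algebraic space. For a family $\cC$ of pointed curves,
$\cC^\circ$ denotes the complement of the nodes and the marked points. We write
$\Aff=\Ga\rtimes\Gm$ for the automorphism group of $(\PP^1,\infty)$.

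\section{Prestable curves}\label{sec:curves}

\subsection{Automorphisms and deformations}\label{subsec:def}
The \emph{special points} of the normalization $\tilde C$ are the pre-images of
the nodes and marked points. A component of genus zero is a \emph{leaf} if it
has one special point and a \emph{bridge} if it has two. The curve $C$ is
semistable if and only if it has no leaves and is not the unpointed $\PP^1$.
The group $\Aut(C)$ is smooth. Unless $C$ is a smooth unpointed curve of genus
$0$ or $1$, its identity component is a product of one copy of $\Aff$ for each
leaf and one copy of $\Gm$ for each bridge.

We use the standard deformation theory of nodal curves \cite[\S1]{dm}. The stack
$\fM_{g,n}$ is smooth of dimension $3g-3+n$. The relative singular locus of a
family is finite and unramified over the base. The space $\Def(C)$ of
first-order deformations lies in an $\Aut(C)$-equivariant exact sequence
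\begin{equation}\label{eqn:def}
0\to\Def(\tilde C,\text{special points})\to\Def(C)\to
\bigoplus_{\nu}T_{\nu'}\tilde C\otimes T_{\nu''}\tilde C\to0 .
\end{equation}
Here $\nu$ runs over the nodes, and $\nu',\nu''$ are the pre-images of $\nu$. If
a family has local equation $xy=t$ at $\nu$, then the $\nu$-component of its
Kodaira--Spencer map is $dt$.

\subsection{The norm condition}\label{subsec:norm}
Let $C$ be semistable with $2g-2+n>0$. Let $\bar C$ be its stabilization and let
$H$ be the image of $\Aut(C)$ in the finite group $\Aut(\bar C)$. Then $H$ acts
on the universal deformation ring $(R,\fm)$ of $\bar C$ over $k$. For a node $e$
of $\bar C$, let $I_e=(t_e)\subset R$ be the ideal of the locus where $e$
persists. Let $H_e\subset H$ be the stabilizer of $e$, and let $H_e^+\subset H_e$
be the subgroup preserving each branch at $e$.

We call $e$ \emph{critical} if $H_e^+\neq H_e$ and the fiber of $C\to\bar C$ over
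$e$ is a chain with an odd number of components. In that case an
$H_e^+$-equivariant invertible $R$-module $M$ has a norm along the \'etale double
cover $[\Spec(R)/H_e^+]\to[\Spec(R)/H_e]$. This is the $H_e$-equivariant module
$\Nm(M)=M\otimes\sigma^*M$, where $\sigma\in H_e\smallsetminus H_e^+$.

We say that $C$ satisfies the \emph{norm condition} if $I_e$ is a norm for every
critical node $e$. Equivalently, the class of the cocycle $h\mapsto h(t_e)/t_e$
lies in the image of the corestriction
\[ H^1(H_e^+,R^\times)\to H^1(H_e,R^\times). \]

\begin{lemma}\label{lem:odd}
If $\operatorname{char}k\ne2$, then the norm condition holds.
\end{lemma}

\begin{proof}
The decomposition $R^\times=k^\times\times(1+\fm)$ gives
$I_e\cong\chi\otimes I'$, where $\chi$ is the character $I_e/\fm I_e$ and the
class of $I'$ lies in $H^1(H_e,1+\fm)$. By \eqref{eqn:def}, $\chi$ is the norm of
the cotangent line to one branch. Squaring is bijective on $1+\fm$, so
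$I'\cong J^{\otimes2}$ for some $H_e$-equivariant $J$. Finally,
$J^{\otimes2}\cong\Nm(J)$.
\end{proof}

\subsection{Two exceptional types}

\begin{prop}\label{prop:exceptional}
If $(g,n)=(1,0)$, or if $(g,n)=(0,0)$ and $C$ is singular, then $C$ has no
equivariant miniversal deformation.
\end{prop}

\begin{proof}
Suppose that it has one. Put $G=\Aut(C)$, and let $v$ be a geometric generic
point of $W$. As $f$ is \'etale, $\cC_v$ is the generic curve of its type and
$G_v^0\to\Aut(\cC_v)^0$ is an isogeny. In type $(0,0)$ the source is solvable and
the target is $\PGL_2$, which is impossible. In type $(1,0)$ the target is an
elliptic curve whose $j$-invariant is transcendental over $k$. The source is
either affine or an elliptic curve defined over $k$. This is again impossible,
since finite subgroup schemes of such an elliptic curve are defined over $k$.
\end{proof}

\section{Quotient presentations}\label{sec:quotient}

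\subsection{\'Etale and representable morphisms}

\begin{lemma}\label{lem:etale}
Let $\cY$ be a connected algebraic stack of dimension $3g-3+n$ with separated
diagonal. Let $f\colon\cY\to\fM_{g,n}$ be a smooth morphism which is injective on
the Lie algebras of the stabilizers of all $k$-points. Then $f$ is \'etale. If
$f$ is representable on a nonempty open substack of $\cY$, then it is
representable.
\end{lemma}

\begin{proof}
The morphism $f$ is smooth of relative dimension zero with unramified diagonal,
hence \'etale. Its relative inertia $I_f\to\cY$ is then \'etale and separated. The
complement of the unit section is open in $I_f$, so it has open image in $\cY$.
Since $\cY$ is irreducible, this image is empty if it misses a nonempty open
substack.
\end{proof}

\subsection{Basic stacks}
Following \cite{rydh-approx}, we call a stack of finite type over $k$
\emph{basic} if it has the form $[U/\GL_N]$ with $U$ quasi-affine, that is, if it
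has a quasi-affine morphism to some $B\GL_N$. The next lemma is well known.

\begin{lemma}\label{lem:basic}
A product of two basic stacks is basic. If $\cY$ is basic and $\cX\to\cY$ is
representable and of finite type with a relatively ample line bundle, then $\cX$
is basic. If $K$ is a linear algebraic group, then $BK$ is basic.
\end{lemma}

\begin{proof}
The first assertion holds because $B(\GL_a\times\GL_b)\to B\GL_{a+b}$ is affine.
For the second, the line bundle defines a quasi-affine morphism
$\cX\to\cY\times B\Gm$. For the third, embed $K$ in $\GL_N$. By Chevalley's
theorem $\GL_N/K$ has an equivariant ample line bundle, so the second assertion
applies to $BK\to B\GL_N$.
\end{proof}

The following example is not used later. It rests on the codimension two
argument of \cite[\S2.2]{ak}.

\begin{example}\label{ex:cusp}
Let $\cE\to S$ be a Weierstrass fibration over a smooth curve, with smooth total
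space and with a single singular fiber, which is cuspidal. The relative smooth
locus $\cE^\circ$ is a group scheme acting on $\cE$. The stack
$\cX=[\cE/\cE^\circ]$ is smooth with separated diagonal. It is the union of the
open substack $S$ and one point $x$ of codimension two, with stabilizer $\Ga$.

Let $(\cX',x')\to(\cX,x)$ be \'etale, representable and of finite type. We claim
that $\cX'$ is not a quotient of an algebraic space by $\GL_N$. Replace $S$ by
its henselization at the point below the cusp. The cusp is unibranch, so $x'$
has exactly one proper generization $s'$ in the special fiber. Through $s'$ there
is a section $S\to\cX'$, which is an open immersion. As $\cX'$ is regular,
$S\cup\{x'\}$ is the set of all generizations of $x'$, and is therefore open. A
vector bundle on $S\cup\{x'\}$ is trivial on $S$, hence trivial, because $x'$ has
codimension two. So the stabilizer $\Ga$ of $x'$ acts trivially on the fiber of
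every vector bundle. This proves the claim.
\end{example}

\section{A local construction: inserting chains}\label{sec:chains}

Let $\bar C$ be a pointed prestable curve of type $(g,n)\ne(1,0)$. Let $C$ be
obtained from it by inserting chains of bridges at some nodes and at some marked
points. (In the latter case the marking moves to the far end of the chain.) We
assume that $\Aut(C)$ preserves the union of the inserted components. There is
then an exact sequence
\begin{equation}\label{eqn:aut}
1\to T\to\Aut(C)\to K\to1,
\end{equation}
where $T$ is the torus scaling the inserted components and $K$ is an open
subgroup of $\Aut(\bar C)$. Let $E$ be the set of nodes of $\bar C$ at which a
chain is inserted. Let $\Sigma$ be the set of nodes of $C$ lying on inserted
components, and let $\Sigma_e\subset\Sigma$ consist of those over $e\in E$.

Suppose we are given a $K$-variety $\bar W$ with a fixed point $\bar w$, and an
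\'etale morphism $[\bar W/K]\to\fM_{g,n}$ sending $\bar w$ to $\bar C$ and
inducing the inclusion of $K$ in $\Aut(\bar C)$. Let $\bar\cC\to\bar W$ be the
corresponding family. We say that it is \emph{adapted} if the following hold:
\begin{itemize}
\item the nodes $e\in E$ lie on distinct connected components $N_e$ of the
relative singular locus;
\item each $N_e$ maps isomorphically to a divisor $D_e\subset\bar W$;
\item monodromy along $N_e$ does not interchange the two branches.
\end{itemize}
Assume that this is so. Let $\tilde W$ be the scheme, affine over $\bar W$, which
parametrizes a point of $\bar W$, nonzero vectors $\tau_e$ in the fibers of
$\cO(D_e)$ for $e\in E$, and scalars $s_\nu$ for $\nu\in\Sigma$, subject to
\[ \tau_e\prod_{\nu\in\Sigma_e}s_\nu=1_{D_e}\qquad(e\in E). \]
Here $1_{D_e}$ is the canonical section. The group
$\tilde K=\Gm^\Sigma\rtimes K$ acts on $\tilde W$, with $\Gm^\Sigma$ scaling the
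$s_\nu$ and rescaling the $\tau_e$ so as to preserve the equations. We put
\[ \cY=[\tilde W/\tilde K]. \]
The divisors $D_e$ are smooth and meet transversally, so $\tilde W$ is smooth.
The locus where no $s_\nu$ vanishes is dense in $\cY$ and is isomorphic to
$[(\bar W\smallsetminus\bigcup D_e)/K]$. The points over $\bar w$ with all
$s_\nu=0$ form a single orbit, which defines a point $y\in\cY(k)$.

\begin{prop}\label{prop:chains}
There is an \'etale morphism $\cY\to\fM_{g,n}$ which sends $y$ to $C$ and induces
an isomorphism of stabilizers at $y$. It identifies
$\ker(\Gm^\Sigma\to\Gm^E)$ with $T$. It is representable if
$[\bar W/K]\to\fM_{g,n}$ is representable.
\end{prop}

\begin{proof}
We modify the pullback of $\bar\cC$ to $\tilde W$. Let $e\in E$. An ordering of
the branches at $e$ orders the coordinates indexed by $\Sigma_e$ as
$s_0,\dots,s_r$. \'Etale locally along $N_e$ the family is $xy=s_0\cdots s_r$,
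with $x$ a coordinate on the first branch. Blow up the product of the ideals
\begin{equation}\label{eqn:ideals}
(x,\,s_0\cdots s_{i-1}),\qquad 1\le i\le r.
\end{equation}
The result is covered by the charts
\[ x_iy_i=s_i,\qquad x_i=\frac{x}{s_0\cdots s_{i-1}},\qquad
y_i=\frac{y}{s_{i+1}\cdots s_r}\qquad(0\le i\le r), \]
with $y_{i-1}=x_i^{-1}$. The ideals \eqref{eqn:ideals} are invertible away from
$N_e$, and near $N_e$ they depend only on the ordering of the branches. Reversing
the ordering replaces them by the ideals $(y,s_i\cdots s_r)$. These have the same
blow-up, since
\[ y\cdot(x,s_0\cdots s_{i-1})=s_0\cdots s_{i-1}\cdot(s_i\cdots s_r,y). \]
So the local blow-ups glue canonically. At a marked section with local equation
$x=0$, let $s_1,\dots,s_r$ be the coordinates for the nodes of the chain, in
order. Blow up the product of the ideals $(x,s_1\cdots s_i)$, $1\le i\le r$, and
take the strict transform of the section. We obtain a $\tilde K$-equivariant
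family $\cC\to\tilde W$ of pointed prestable curves, whose fiber over $y$ is $C$.

Let $v\in\tilde W(k)$ lie over $\bar v\in\bar W$. The curve $\cC_v$ is obtained
from $\bar\cC_{\bar v}$ by inserting chains. The smoothing parameters of its nodes
are the $s_\nu$ which vanish at $v$, together with those of the nodes of
$\bar\cC_{\bar v}$ outside the $N_e$. They have independent differentials at $v$.
Their common zero locus is smooth over the locus in $\bar W$ where all nodes of
$\bar\cC_{\bar v}$ persist. Since $\bar\cC$ is versal and bridges are rigid,
\eqref{eqn:def} shows that $\tilde W\to\fM_{g,n}$ is smooth at $v$.

The stabilizer of $v$ in $\Gm^\Sigma$ consists of the $(\lambda_\nu)$ such that
$\lambda_\nu=1$ whenever $s_\nu(v)\neq0$, and $\prod_{\Sigma_e}\lambda_\nu=1$ for
all $e$. The formulas for the $x_i$ identify it with the torus scaling the
inserted components of $\cC_v$. The quotient of $\tilde K_v$ by this torus embeds
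in $K_{\bar v}$, whose Lie algebra injects into that of
$\Aut(\bar\cC_{\bar v})$. Hence $\cY\to\fM_{g,n}$ is injective on Lie algebras of
stabilizers. At $y$ the quotient is all of $K$, so by \eqref{eqn:aut} the
stabilizer maps isomorphically to $\Aut(C)$. The remaining assertions follow from
Lemma \ref{lem:etale}.
\end{proof}

Let $K_e\subset K$ be the stabilizer of $e$, and let $K_e^+$ be the subgroup
preserving each branch.

\begin{cor}\label{cor:chains}
Suppose that for each $e\in E$, either $K_e$ fixes an element of $\Sigma_e$, or
the $K_e$-equivariant line bundle $\cO(D_e)$ is the norm of a
$K_e^+$-equivariant line bundle. Then $\cY\cong[W/\Aut(C)]$ is an equivariant
miniversal deformation of $C$, with $W$ affine over $\bar W$.
\end{cor}

\begin{proof}
We first construct a $K$-equivariant line bundle $(L_\nu)_{\nu\in\Sigma}$ on
$\bar W\times\Sigma$, with equivariant isomorphisms
$\bigotimes_{\nu\in\Sigma_e}L_\nu\cong\cO(D_e)$. For chains at marked points we
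take trivial bundles. For the others it is enough to work $K_e$-equivariantly,
for one $e$ in each orbit. In the first case, put $\cO(D_e)$ at the fixed element
of $\Sigma_e$. In the second, write $\cO(D_e)\cong M\otimes\sigma^*M$, and put
$M$ and $\sigma^*M$ at the two ends of $\Sigma_e$. Take the remaining $L_\nu$ to
be trivial.

The stack $[\tilde W/\Gm^\Sigma]$ over $\bar W$ classifies line bundles with
sections $(M_\nu,s_\nu)$, together with isomorphisms
$\bigotimes_{\Sigma_e}(M_\nu,s_\nu)\cong(\cO(D_e),1_{D_e})$. The bundles
$M_\nu\otimes L_\nu^{-1}$ define a $K$-equivariant $T$-torsor on this stack. Its
total space is the closed subscheme $W$ of the vector bundle $\bigoplus L_\nu$
given by $\prod_{\Sigma_e}s_\nu=1_{D_e}$. It is smooth, and it is irreducible
because it contains a $T$-torsor over $\bar W\smallsetminus\bigcup D_e$ as a dense
open subset. Thus $\cY\cong[W/T\rtimes K]$. The origin over $\bar w$ is a fixed
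point representing $y$, so $T\rtimes K\cong\Aut(C)$ by Proposition
\ref{prop:chains}.
\end{proof}

\section{Semistable curves}\label{sec:semistable}

\subsection{The criterion}\label{subsec:criterion}
We keep the notation of \S\ref{subsec:norm} and apply Section \ref{sec:chains} to
the stabilization, so that $K=H$. The local structure of Deligne--Mumford stacks
\cite[\S3.2]{ak} provides an affine variety $\bar W$ and an \'etale representable
morphism $[\bar W/H]\to\bar\cM_{g,n}$ as required there. Every \'etale
neighborhood of $\bar w$ is dominated by an affine $H$-equivariant one, obtained
from the fiber product of its translates. We may therefore spread out to $\bar W$
any finitely presented equivariant data given over the henselization
$R^h=\cO^h_{\bar W,\bar w}$. In particular, we may assume that $\bar\cC$ is
adapted.

\begin{prop}\label{prop:criterion}
Let $C$ be semistable with $2g-2+n>0$. If $C$ satisfies the norm condition, then
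it has an equivariant miniversal deformation with $W$ affine and $f$
representable. Otherwise it has no equivariant miniversal deformation.
\end{prop}

\begin{proof}
Assume the norm condition, and let $e\in E$. If $e$ is not critical, then $H_e$
fixes an element of $\Sigma_e$. Suppose that $e$ is critical. The ring $R^h$ is
finite over $S=(R^h)^H$, which is a henselization of a $k$-algebra of finite
type, and $R=R^h\otimes_S\widehat S$. Choose $t_e$ in $R^h$. For an $S$-algebra
$B$, consider the pairs consisting of a cocycle of $H_e^+$ in
$(R^h\otimes_SB)^\times$ and a unit which makes its norm cohomologous to
$h\mapsto h(t_e)/t_e$. This functor of $B$ is locally of finite presentation and
has a point over $\widehat S$. By Artin approximation \cite[Thm.~1.12]{artin} it
has a point over $S$. So after shrinking $\bar W$ the bundle $\cO(-D_e)$, and
hence $\cO(D_e)$, is a norm. Corollary \ref{cor:chains} and Proposition
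\ref{prop:chains} now give the first assertion.

Conversely, suppose we are given an equivariant miniversal deformation, and put
$A=\widehat\cO_{W,w}$. Stabilization gives a homomorphism $R\to A$, equivariant
with respect to $\Aut(C)\to H$. Fixing the $\tau_e$ in the construction of
Section \ref{sec:chains} gives a miniversal deformation of $C$. By uniqueness of
miniversal deformations,
\[ A\cong R[[s_\nu:\nu\in\Sigma]]\Big/
\Big(t_e-\prod_{\nu\in\Sigma_e}s_\nu:e\in E\Big), \]
where $(s_\nu)$ is the ideal of the locus where $\nu$ persists.

The ideal $(s_\nu)$ is $T$-stable, so it is generated by a $T$-eigenvector. A
unit which is an eigenvector is invariant. We may therefore multiply the $s_\nu$
by units so that they become eigenvectors and still satisfy the displayed
relations. By \eqref{eqn:def}, their weights are the same as in Section
\ref{sec:chains}. The only invariant monomials in the $s_\nu$ are then the
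monomials in the $t_e$, so $A^T=R$. For $h\in\Aut(C)$ the ratio
$h(s_\nu)/s_{h\nu}$ is a unit and an eigenvector, so it lies in $R^\times$.

Choose a point of $C^\circ$ on each inserted component. The automorphisms
preserving this set of points form a subgroup which maps isomorphically to $H$.
Through this subgroup $H$ acts on $A$, permuting the submodules $Rs_\nu$. Let $e$
be critical, with coordinates $s_0,\dots,s_{2m-1}$. Then
$M=R\,s_0\cdots s_{m-1}$ is $H_e^+$-stable, and
$\sigma(M)=R\,s_m\cdots s_{2m-1}$. Multiplication is an $H_e$-equivariant
isomorphism $\Nm(M)\cong I_e$.
\end{proof}

\subsection{An example in characteristic two}
Let $\operatorname{char}k=2$. Glue two copies of $\PP^1$ at $\infty$ to form a
node $e$. At each of the eight points of $\F_8\subset\A^1$, on each of the two
lines, attach a copy of a fixed elliptic curve at its origin. This gives a stable
curve $\bar C$ of genus $16$. Let $C$ be obtained by inserting one bridge at $e$.

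\begin{prop}\label{prop:two}
The curve $C$ does not satisfy the norm condition.
\end{prop}

\begin{proof}
The group $H=H_e$ contains $\Gamma=\Gamma^+\rtimes\langle\sigma\rangle$, where
$\Gamma^+=\Aff(\F_8)^2$ and $\sigma$ exchanges the two lines. In particular $e$ is
critical. It suffices to show that $I_e$ is not a norm after restriction to
$\Gamma$ and base change to a $\Gamma$-equivariant quotient of $R$.

First pass to the quotient on which the elliptic tails persist and are constant.
This is the universal deformation ring of a $16$-pointed stable curve of genus
$0$. We identify it with $k[[t,x_2,\dots,x_7,y_2,\dots,y_7]]$ as follows. The
universal curve is the closure of $tuv=1$ in $\PP^1\times\PP^1$, and the marked
points are $u=\phi(c)$ and $v=\psi(c)$ for $c\in\F_8$, where
\[ \phi(c)=c+\sum_{j=2}^7x_jc^j,\qquad \psi(c)=c+\sum_{j=2}^7y_jc^j. \]
This family is universal because every function on $\F_8$ is a unique polynomial
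of degree at most $7$, and an affine change of coordinate normalizes its two
lowest coefficients.

The element $\sigma$ fixes $t$ and exchanges $x_j$ with $y_j$. An element
$(\xi,\eta)$ of $\Delta=(\F_8^\times)^2\subset\Gamma^+$ acts by
\[ t\mapsto\xi\eta t,\qquad x_j\mapsto\xi^{j-1}x_j,\qquad
y_j\mapsto\eta^{j-1}y_j. \]
For $a\in\F_8$, let $\theta_a$ be the automorphism given by relabeling the first
eight points by $c\mapsto c+a$, and put $\theta'_a=\sigma\theta_a\sigma$. To
restore the normal form after relabeling, put $\lambda=\phi'(a)$ and
\[ u'=\frac{u+\phi(a)}{\lambda},\qquad t'=\lambda t,\qquad
v'=\frac1{t'u'}=\frac{v}{1+t\phi(a)v}. \]
Modulo $\fm^3$, the second set of points is given by
$v'=\psi(c)+t\phi(a)c^2+a^2t^2c^3$. So the remaining rescaling of $v'$ and $t'$
is by a unit congruent to $1$ modulo $\fm^3$. It follows that $\Gamma$ acts on the
quotient
\[ R'=k[t,x_2,x_3,y_2,y_3]/\fm^3, \]
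in which $x_j=y_j=0$ for $j\ge4$. In $R'$ we have $\lambda=1+a^2x_3$, and
$\theta_a$ acts by
\begin{gather*}
t\mapsto\lambda t,\qquad x_2\mapsto(x_2+ax_3)/\lambda,\qquad
x_3\mapsto x_3/\lambda,\\
y_2\mapsto y_2+t\phi(a),\qquad y_3\mapsto y_3+a^2t^2 .
\end{gather*}
The cocycle of $I_e\otimes_RR'$ takes the value $1+a^2x_3$ at $\theta_a$.

Suppose that this cocycle is cohomologous to the norm of a cocycle $m$ of
$\Gamma^+$. Projecting from $R'^\times=k^\times\times(1+\fm)$, we work with values
in $1+\fm$. This group is killed by $4$ and $|\Delta|$ is odd, so we may assume
that $m$ is trivial on $\Delta$. Conjugation by $d=(\xi,\eta)$ sends $\theta_a$ to
$\theta_{\xi a}$, whence
\begin{equation}\label{eqn:weights}
m_{\theta_{\xi a}}=d(m_{\theta_a}).
\end{equation}
In particular $P=m_{\theta_1}$ is fixed by all elements $(1,\eta)$. A monomial of
degree at most two which involves $t$, $y_2$ or $y_3$ has $\eta$-weight between
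$1$ and $4$, so it is not fixed. Therefore
\[ P=1+c_1x_2+c_2x_3+c_3x_2^2+c_4x_2x_3+c_5x_3^2 . \]
In the same way, $P'=m_{\theta_1'}$ is a polynomial in $y_2,y_3$ with coefficients
$c_i'$.

Since $\theta_1^2=1$, we have $P\,\theta_1(P)=1$. The linear terms give $c_1=0$.
Then $\theta_1(P)=P+(c_2+c_3+c_4)x_3^2$ and $P^2=1+c_2^2x_3^2$, so
\[ c_2^2=c_2+c_3+c_4 . \]
The same equations hold for the $c_i'$. Since $\theta_1$ and $\theta_1'$ commute,
we have $\theta_1'(P)/P=\theta_1(P')/P'$, that is,
\[ (c_2+c_3)t^2+c_4tx_3=(c_2'+c_3')t^2+c_4'ty_3 . \]
Hence $c_4=c_4'=0$ and $c_2^2=(c_2')^2$. So $c_2=c_2'$.

By \eqref{eqn:weights}, the value of the norm of $m$ at $\theta_a$ is
\[ m_{\theta_a}\,\sigma(m_{\theta_a'})\equiv1+(c_2+c_2')a^2x_3\equiv1
\pmod{\fm^2}. \]
On the other hand, the value at $\theta_a$ of a coboundary is congruent to $1+aL$
modulo $\fm^2$, for a linear form $L$ independent of $a$. So $a^2x_3=aL$ for all
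$a\in\F_8$, which is absurd.
\end{proof}

\section{Curves with leaves}\label{sec:leaves}

\subsection{An obstruction}
We use the Bia{\l}ynicki-Birula decomposition in the following form; see
\cite[\S1.4]{drinfeld} and \cite[\S5]{ahr}. Let $\Gm$ act on a smooth separated
algebraic space $X$ of finite type. The fixed locus $X^0$ is smooth. The attractor
$X^+$, which parametrizes equivariant maps $\A^1\to X$, is a smooth algebraic
space, and the limit map $X^+\to X^0$ is affine. Evaluation at $1$ is a
monomorphism $X^+\to X$, and it is a closed immersion if $X$ is affine. At a fixed
point, the tangent space of $X^+$ is the part of the tangent space of $X$ of
nonnegative weight.

\begin{prop}\label{prop:obstruction}
Suppose that $C$ has $\ell\ge1$ leaves and has an equivariant miniversal
deformation $\cC\to W$. Then $g=0$. If moreover $W$ is affine and $n\ge1$, then
$\ell=n=1$.
\end{prop}

\begin{proof}
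Identify a leaf $P$ with $\PP^1$ so that its special point is $\infty$. This gives
a subgroup $\Aff=\Ga\rtimes\Gm$ of $\Aut(C)$. Parametrize $\Gm$ so that it has
weight $1$ on $T_\infty P$ and weight $-1$ on $T_0P$. By \eqref{eqn:def}, its
weights on $T_wW$ are nonnegative. We first construct a section of $\cC^\circ$
through $0\in P$, defined on a Zariski neighborhood of $w$.

Let $Z$ be the connected component of $W^0$ containing $w$. On the fixed locus of
$\cC|_Z$, the weight of $\Gm$ on the fibers of $\omega_{\cC/W}(\sum p_i)$ is
locally constant. It is zero at nodes and marked points, where the residue
trivializes the fiber. Let $F$ be the part of the fixed locus where the weight is
nonzero. Then $F$ is proper over $Z$ and lies in $\cC^\circ$. It is \'etale over
$Z$, since the relative tangent line has nonzero weight along it. Its fiber over
$w$ is the point $0\in P$. Hence $F\to Z$ is an isomorphism.

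Let $W_Z^+$ be the part of the attractor of $W$ lying over $Z$, and let $F^+$ be
the part of the attractor of $\cC^\circ$ lying over $F$. The weights on the
tangent bundle of $W$ are nonnegative along $Z$, and the weight on the relative
tangent bundle is negative along $F$. So the morphisms
\[ F^+\to W_Z^+\to W \]
are \'etale along $F$ and $Z$, respectively. They are then \'etale everywhere, as
the \'etale locus is open and invariant. The second is thus an open immersion. If
$W$ is affine it is also a closed immersion, so that $W_Z^+=W$. The first is an
isomorphism. Indeed, both sides are spectra of nonnegatively graded
$\cO_Z$-algebras with $\cO_Z$ in degree zero, and the morphism is an isomorphism
on completions along $Z$. We obtain a section $\alpha\colon W_Z^+\to\cC^\circ$
with $\alpha(w)=0\in P$.

For a geometric point $v$ of $W_Z^+$, define a rational map
\[ \gamma_v\colon\Ga\dashrightarrow\cC_v^\circ,\qquad
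\gamma_v(a)=a^{-1}\cdot\alpha(a\cdot v). \]
It is defined at the identity of $\Ga$, where its value is $\alpha(v)$. It is
defined everywhere if $W$ is affine. For $v=w$ it is an isomorphism onto
$P\smallsetminus\{\infty\}$. Its derivative at the identity is therefore nonzero
for all $v$ in a neighborhood of $w$, and for such $v$ the map is nonconstant.
Taking $v$ to be generic, we get a nonconstant rational map from the line to a
smooth curve of genus $g$. Hence $g=0$.

Now suppose that $W$ is affine, $n\ge1$ and $\ell+n\ge3$. Choose a geometric point
$v$ of $\Spec(\widehat\cO_{W,w})$ at which the only nodes that persist are those
on the $\ell-1$ leaves other than $P$. Then $\alpha(v)$ lies on the component of
$\cC_v$ which carries all the marked points and all these nodes. So $\gamma_v$ is
a nonconstant morphism from $\A^1$ to the complement of $n+\ell-1\ge2$ points in
$\PP^1$. This is impossible.
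\end{proof}

\subsection{Genus zero}

\begin{prop}\label{prop:genuszero}
If $g=0$, $n\ge1$ and $C$ has $\ell\ge1$ leaves, then $C$ has an equivariant
miniversal deformation with $W$ quasi-projective. If $\ell=n=1$, then $W$ can be
taken to be affine and $f$ to be representable.
\end{prop}

\begin{proof}
Let $\bar C$ be obtained by contracting all bridges of $C$, and let $K$ be as in
\eqref{eqn:aut}. Then $K^0=\Aff^\ell$. Identify each leaf of $\bar C$ with
$(\PP^1,\infty)$. Let $\phi_i\colon\bar C\to\PP^1$ be this identification on the
$i$th leaf, and the constant map to $\infty$ elsewhere. Then
$\phi=(\phi_1,\dots,\phi_\ell)$ is a stable map. It is equivariant for a
homomorphism $K\to\Aff^\ell\rtimes S_\ell$.

Consider the stack of $n$-pointed stable maps of genus $0$ to $(\PP^1)^\ell$ which
have multidegree $(1,\dots,1)$ and send $p_1$ to $(\infty,\dots,\infty)$. Such a
map is an embedding on each noncontracted component, and so, by stability, has no
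automorphisms. Stacks of stable maps have projective coarse spaces in every
characteristic \cite{ao}, so this stack is a projective scheme. Let $\bar W$ be
its connected component through $\bar w=[\phi]$. The group $K$ acts on $\bar W$
and on the universal curve $\bar\cC$. It fixes $\bar w$ and acts in the given way
on the fiber $\bar C$.

For any such stable map $\phi'$, the bundle $\phi'^*T_{(\PP^1)^\ell}(-p_1)$ has
$h^1=0$ and $h^0=2\ell$. Hence $\bar W\to\fM_{0,n}$ is smooth of relative
dimension $2\ell=\dim K$. The stabilizer of $\phi'$ in $\Aff^\ell$ acts faithfully
on the source curve, because each $\phi'_i$ is an isomorphism on some component.
By Lemma \ref{lem:etale}, $[\bar W/K]\to\fM_{0,n}$ is \'etale.

The two branches at a node of a fiber of $\bar\cC$ are distinguished, since
exactly one side of the node contains $p_1$. Assign to the node the set of marked
points on the other side, and the set of $i$ such that $\phi'_i$ is nonconstant on
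that side. This is a locally constant function on the relative singular locus. By
stability it takes distinct values at distinct nodes of a fiber. Each connected
component of the relative singular locus is therefore finite, unramified and
universally injective over $\bar W$. So $\bar\cC$ is adapted. Also $K_e=K_e^+$
for every $e$, and Corollary \ref{cor:chains} applies.

If $\ell=n=1$, then $\bar W$ is a point and $[\bar W/K]=B\Aff$ is open in
$\fM_{0,1}$. This gives the last assertion.
\end{proof}

For example, if $C$ is a $2$-pointed line with one leaf attached, the construction
gives $W=\PP^1$ with the standard action of $\Aut(C)=\Aff$.

\section{Attaching leaves}\label{sec:attach}

By a \emph{chart} we mean a connected basic stack $\cY$ with an \'etale
representable morphism to $\fM_{g,n}$. The family $\cC\to\cY$ need not have a
relatively ample line bundle, and we work with a substitute. An \emph{auxiliary
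family} on a chart consists of:
\begin{itemize}
\item a proper flat family $\cD\to\cY$ of nodal curves, possibly disconnected,
with a relatively ample line bundle $\cO_\cD(1)$;
\item an open substack $\cU\subset\cD$ and an \'etale morphism
$\cU\to\cC^\circ$ over $\cY$.
\end{itemize}

\subsection{The first chart}

\begin{lemma}\label{lem:first}
Let $C$ be either a semistable curve of type $(g,n)\ne(1,0)$, or
$(\PP^1,\infty)$, or an unpointed curve of genus $0$ with at most one node. There
is a chart $\cY$ with an auxiliary family, and a point $y\in\cY(k)$ with curve $C$
and stabilizer $\Aut(C)$, such that the map of sets $\cU_y(k)\to C^\circ(k)$ has
an $\Aut(C)$-equivariant section. If $C$ has no leaves, then $\cY$ can be taken to
be the quotient of an affine variety by a group with reductive identity component.
\end{lemma}

\begin{proof}
If $C$ is not semistable, let $\cY$ be the open substack of $\fM_{0,n}$ consisting
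of its generizations. This is $B\Aff$, or $B\PGL_2$, or the quotient of the space
of reduced plane conics by $\PGL_3$. It is basic by Lemma \ref{lem:basic}. Take
$\cD=\cC$, polarized by $\omega^{-1}$, and $\cU=\cC^\circ$.

If $C$ is semistable, take $\cY=[\tilde W/\tilde K]$ from Proposition
\ref{prop:chains}. For $2g-2+n>0$ we use $\bar C$ and $\bar W$ as in
\S\ref{subsec:criterion}. For $(g,n)=(0,2)$ we take $\bar C=(\PP^1,0,\infty)$,
insert the chain at $\infty$, and let $\bar W$ be a point. In both cases
$\tilde W$ is affine, $\tilde K^0$ is a torus, and $\bar\cC$ has an equivariant
relatively ample line bundle.

Let $\cD_0$ be obtained from $\bar\cC\times_{\bar W}\tilde W$ by performing only
the blow-ups at the marked sections. Their centers are globally defined invariant
ideals, so $\cD_0$ has an equivariant relatively ample line bundle. The open subset
$\cU_0=\cD_0^\circ$ is also open in $\cC^\circ$. It contains all points of
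$C^\circ$ except those on the chains over $E$.

For $e\in E$, let $\bar C_e$ be the partial normalization of $\bar C$ at $e$, with
points $e',e''$ over $e$. Form an \'etale double cover $B_e\to\bar C$ from two
copies of $\bar C_e$, by gluing $e'$ on each copy to $e''$ on the other. Choose
one of the two nodes over $e$ and call it $\tilde e$. The pointed cover
$(B_e,\tilde e)$ is determined by $e$ up to unique isomorphism. So $H$ acts on
$\bigsqcup_eB_e$, permuting the points $\tilde e$.

Finite \'etale covers of a proper scheme over a henselian local ring are
equivalent to those of its closed fiber \cite[Tag 0A48]{stacks}. After shrinking
$\bar W$, the covers therefore extend, together with the action, to \'etale double
covers $\cB_e\to\bar\cC$. For the same reason we may assume that over $D_e$ the
cover $\cB_e$ is given by the same cutting and gluing. Thus
$\cB_e|_{D_e}=A'\cup A''$, where $A'$ and $A''$ are the two copies of the partial
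normalization. They are divisors in $\cB_e$, and they meet transversally along the
two components of the pre-image of $N_e$.

In the notation of \eqref{eqn:ideals}, label them so that $A'=\{x=0\}$ and
$A''=\{y=0\}$ near $\tilde e$. Let $\cD_e$ be the blow-up of
$\cB_e\times_{\bar W}\tilde W$ in the ideal
\[ \prod_{i=1}^r(I_{A'},\,s_0\cdots s_{i-1})\,(I_{A''},\,s_i\cdots s_r). \]
Along the component through $\tilde e$, this inserts the same chain as in $\cC$.
Along the other component it inserts the chain in the reverse order. Elsewhere it
changes nothing. So $\cD_e$ is a family of nodal curves. The displayed ideals are
globally defined and are permuted by $\tilde K$. Hence $\bigsqcup_e\cD_e$ has an
equivariant relatively ample line bundle.

Let $\cU_e$ be obtained from the relative smooth locus of $\cD_e$ by removing the
points which lie over the marked sections, over $N_{e_1}$ for $e_1\ne e$, or over
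the component of the pre-image of $N_e$ not containing $\tilde e$. Then
$\cU_e\to\cC^\circ$ is \'etale, and each point of $C^\circ$ on the chain over $e$
has exactly one pre-image. We take for $\cD$ and $\cU$ the quotients by $\tilde K$
of $\cD_0\sqcup\bigsqcup\cD_e$ and $\cU_0\sqcup\bigsqcup\cU_e$. The section lifts
points on the chain over $e$ to $\cU_e$, and all other points to $\cU_0$.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop:attach}
Let $\cY$ be a chart with auxiliary family $(\cD,\cU)$, and let $y\in\cY(k)$. Let
$Q\subset\cU_y(k)$ be a finite set which maps injectively to $\cC_y$. Let $C'$ be
obtained from $\cC_y$ by attaching a leaf at each point of the image of $Q$. Then
there is a chart $\cY'$ with auxiliary family $(\cD',\cU')$, and a point
$y'\in\cY'(k)$ with curve $C'$, such that:
\begin{itemize}
\item[(i)] the stabilizer of $y'$ contains every automorphism of $C'$ which
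preserves $\cC_y$ and acts on it by an element of $\Aut(y)$ preserving $Q$;
\item[(ii)] every point of $(C')^\circ$ on one of the new leaves has exactly one
pre-image in $\cU'_{y'}$.
\end{itemize}
\end{prop}

\begin{proof}
Define a stack $\cS(\cD,\cU)$ over $\cY$ as follows. An object over $B\to\cY$ is a
proper flat family of nodal curves $\cD'\to B$ with a morphism
$\rho\colon\cD'\to\cD_B$. On each geometric fiber, $\rho$ is required to be the
contraction of finitely many copies of $\PP^1$ attached at distinct points of
$\cU$. This requirement is equivalent to three conditions which are open on $B$:
that $R\rho_*\cO=\cO$, that $\omega_{\cD'/B}^{-1}$ be $\rho$-ample, and that
$\rho$ be an isomorphism over a neighborhood of the complement of $\cU_B$. So
$\cS(\cD,\cU)$ is open in the stack of maps from nodal curves to the fibers of
$\cD$. In particular it is algebraic and locally of finite type. Define
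$\cS(\cC,\cC^\circ)$ in the same way.

\emph{Step 1.} The morphism $\cS(\cC,\cC^\circ)\to\fM_{g,n}$ which sends $\rho$ to
its source is \'etale and representable. The construction of $\cS$ commutes with
base change, so it is enough to check this with $\fM_{g,n}$ in place of $\cY$. As
$\rho$ is surjective and $\rho_*\cO=\cO$, an automorphism of $\rho$ is determined
by its effect on the source. This gives representability. Given an infinitesimal
deformation of the source, the vanishing of $R^1\rho_*\cO$ shows that the direct
image of its structure sheaf is a flat deformation of the target. Any extension of
$\rho$ identifies its target with this one, and the markings are carried along.
So the morphism is formally \'etale.

\emph{Step 2.} For an object $\rho$ of $\cS(\cD,\cU)$, let $Z$ be the part of the
relative singular locus of $\cD'$ lying over $\cU$. It is open and closed in that
locus, so it is finite and unramified over $B$. The morphism $\rho$ embeds $Z$ in
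$\cU_B$ and is an isomorphism over $\cD_B\smallsetminus Z$. Let
$\cS^*\subset\cS(\cD,\cU)$ be the open substack where $Z\to\cC_B$ is a closed
immersion.

Over $\cS^*$, the subspace $Z$ is open and closed in $\cU_B\times_{\cC_B}Z$, being
a section of a separated \'etale morphism. Removing the rest of this fiber product
from $\cU_B$, we get an open subspace $\cV$ such that $\cV\to\cC_B$ is \'etale and
is an isomorphism over $Z$. By \'etale descent (cf.\ \cite{rydh-devissage}),
pullback to $\cV$ is an equivalence between the algebraic spaces over $\cC_B$ and
those over $\cV$ whose structure morphisms are isomorphisms away from $Z$. The same
holds for $\cV\subset\cD_B$. So $\rho^{-1}(\cV)\to\cV$ is the pullback of a unique
$\cC'\to\cC_B$, and this defines a morphism
\[ \cS^*\to\cS(\cC,\cC^\circ). \]
The same two equivalences identify its fiber over $\cC'\to\cC_B$ with the functor
of lifts of $Z\to\cC_B$ to $\cU_B$. As $\cU\to\cC$ is \'etale, the morphism is
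\'etale and representable.

\emph{Step 3.} Let $y'\in\cS^*(k)$ be given by attaching lines to $\cD_y$ at the
points of $Q$. Let $\cY'$ be a connected quasi-compact open neighborhood of $y'$.
By the first two steps, $\cY'\to\fM_{g,n}$ is \'etale and representable. Let
$\cD'$ be the universal family on $\cY'$, and let $\cU'$ be the relative smooth
locus of $\rho^{-1}(\cV)=\cC'\times_{\cC}\cV$. Assertions (i) and (ii) hold by
construction. For suitable $a,b>0$, the line bundle
\[ \cL=\big(\omega_{\cD'/\cY'}^{-1}\otimes\rho^*\cO_\cD(a)\big)^{\otimes b} \]
is very ample on all fibers and has no higher cohomology on them.

It remains to show that $\cY'$ is basic. The direct image of $\cL$ is a vector
bundle of some rank $N$, and it defines a morphism $\cY'\to\cY\times B\GL_N$. Let
$\cE$ be the universal bundle on $B\GL_N$. Let $\cH\to\cY\times B\GL_N$ be the
relative Hilbert scheme of $\cD\times\PP(\cE)$, for the Hilbert polynomial of the
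fibers of $\cD'$. It has a relatively ample line bundle. Let $\cH'\subset\cH$ be
the open substack on which the subscheme, with its projection to $\cD$, is an
object of $\cY'$, and on which $\cO_{\PP(\cE)}(1)$ has no higher cohomology on the
subscheme and has direct image $\cE$. Then $\cY'$ is the space, over $\cH'$, of
isomorphisms $\cO_{\PP(\cE)}(1)\cong\cL$ on the universal subscheme. This is open
in the space of homomorphisms, which is affine over $\cH'$. By Lemma
\ref{lem:basic}, $\cY'$ is basic.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:charts}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The unpointed $\PP^1$ has an equivariant miniversal deformation over a point,
since $B\PGL_2$ is open in $\fM_{0,0}$. All other curves of types $(0,0)$ and
$(1,0)$ are covered by Proposition \ref{prop:exceptional}. Assume from now on that
$(g,n)$ is neither of these.

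If $\ell\ge1$, then (i) and (ii) follow from Propositions \ref{prop:obstruction}
and \ref{prop:genuszero}. If $\ell=0$, then $C$ is semistable. For $(g,n)=(0,2)$
we apply Corollary \ref{cor:chains} with $\bar C=(\PP^1,0,\infty)$ and $\bar W$ a
point. For $2g-2+n>0$ we apply Proposition \ref{prop:criterion}; in genus $0$ the
group $H$ is trivial, so the norm condition is empty. This proves (i) and (ii).
Assertion (iii) follows from Lemma \ref{lem:odd} and Proposition \ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charts}]
We choose an $\Aut(C)$-stable connected subcurve $C_0\subset C$ containing all the
marked points. If $2g-2+n\ge0$, let $C_0$ be the semistable curve obtained by
repeatedly removing leaves. If $(g,n)=(0,1)$, let it be the marked component. If
$(g,n)=(0,0)$, let it be the union of the one or two components at the center of
the dual tree. In each case $C$ is obtained from $C_0$ by attaching trees of
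unmarked rational curves.

Let $C_j$ be the union of the components at distance at most $j$ from $C_0$ in the
dual graph. It is $\Aut(C)$-stable. The curve $C_{j+1}$ is obtained from $C_j$ by
attaching leaves at an $\Aut(C)$-stable finite subset of $C_j^\circ$. For $j\ge1$
this subset lies on the leaves attached at the previous step.

We construct inductively a chart $\cY_j$ with an auxiliary family, and a point
$y_j$ with curve $C_j$, such that the stabilizer of $y_j$ contains the image of
$\Aut(C)$. Lemma \ref{lem:first} gives $\cY_0$. At each step the set of attaching
points has an $\Aut(C)$-stable lift $Q$ to the auxiliary family. For $j=0$ this
follows from Lemma \ref{lem:first}, and for $j\ge1$ from Proposition
\ref{prop:attach}(ii). Proposition \ref{prop:attach} then gives $\cY_{j+1}$ and
$y_{j+1}$. For large $j$ we have $C_j=C$. The homomorphism $\Aut(y_j)\to\Aut(C)$
is then surjective. It is also an open immersion, because $\cY_j\to\fM_{g,n}$ is
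\'etale and representable. This proves the first assertion.

For the second we use Matsushima's criterion \cite{richardson}: a homogeneous
space $\GL_N/K$ is affine if and only if $K^0_{\mathrm{red}}$ is reductive. If $C$
has no leaves, this criterion and Lemma \ref{lem:first} give a presentation with
$U$ affine. Conversely, suppose that $U$ is affine. The closure of the orbit of
$u$ contains a closed orbit, which is affine. As the morphism to $\fM_{g,n}$ is
\'etale, the curve corresponding to this orbit has an automorphism group with
reductive identity component. So that curve has no leaves. Having no leaves is an
open condition, and hence $C$ has no leaves.
\end{proof}

\end{document}
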